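\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\An}{A_n[\infty]}

\title{A short proof of the shape theorem for IDLA\\ with sources in a hyperplane of $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the shape theorem of Chenavier, Coupier, Penner and Rousselle for IDLA with sources in a hyperplane of $\Z^d$, $d\geq 3$, including the $\sqrt{\log n}$ bound on fluctuations. It rests on two product inequalities for the Green function of a slab and on a volume doubling argument. Their stabilization theorem follows as a corollary.
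\end{abstract}

\section{Introduction}

In Internal Diffusion Limited Aggregation (IDLA), a subset of $\Z^d$ grows one site at a time. A simple random walk is launched from a \emph{source}, and the first site it visits outside the current aggregate joins the aggregate. When the origin is the only source, Lawler, Bramson and Griffeath \cite{LBG} showed that the limit shape is a Euclidean ball. For $d\geq 3$, the fluctuations around a ball of radius $r$ are $O(\sqrt{\log r})$, by the work of Asselah and Gaudilli\`ere \cite{AGa,AGb,AGc} and of Jerison, Levine and Sheffield \cite{JLS12,JLS13}. Flat interfaces have been studied on cylinders \cite{JLS14,BSY} and in $\Z^2$ with a line of sources \cite{CCR}. Chenavier, Coupier, Penner and Rousselle \cite{CCPR} obtained sublogarithmic fluctuations for a hyperplane of sources in dimension $d\geq 3$. The purpose of this paper is to give a simpler proof of their theorem.

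\medskip

Throughout, $d\geq 3$ and $\|\cdot\|$ is the supremum norm. The sources are the points of $\cH:=\{0\}\times\Z^{d-1}$. The \emph{level} of a source is its norm, and $\cH_M$ is the set of sources of level at most $M$. Fix $n\geq 1$. Each source emits $n$ independent walks, called \emph{particles}. They are sent one after the other, by increasing level and in lexicographic order within a level. Write $A_n[M]$ for the aggregate obtained once all the sources of $\cH_M$ have been used, and $\An:=\bigcup_{M\geq 0}A_n[M]$. For real $r$, define the slab and the strip
\[
\cR_r:=\{x\in\Z^d:\ |x_1|\leq r\},\qquad \Z_r:=\{x\in\Z^d:\ |x_2|,\dots,|x_d|\leq r\}.
\]
The main result is Theorem 1.1 of \cite{CCPR}.

\begin{theorem}[Shape theorem]\label{thm:shape}
Let $d\geq 3$ and $\alpha\geq 1$. There is a constant $C_*=C_*(d,\alpha)$ such that, with probability one, for all sufficiently large $n$,
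\begin{equation}\label{eq:shape}
\cR_{n/2-C_*\sqrt{\log n}}\cap\Z_{n^\alpha}\ \subset\ \An\cap\Z_{n^\alpha}\ \subset\ \cR_{n/2+C_*\sqrt{\log n}}\cap\Z_{n^\alpha}.
\end{equation}
\end{theorem}

We deduce it from a Gaussian tail bound for the error along a single line $\Z\times\{y\}$ (Theorem \ref{thm:line}). The probabilities that \eqref{eq:shape} fails are summable in $n$, so it does not matter how the aggregates for different $n$ are coupled. The same tail bound gives the second main result of \cite{CCPR}.

\begin{theorem}[Strong stabilization]\label{thm:stab}
Fix $n\geq 1$. With probability one, for all sufficiently large $M$, no particle emitted from a level above $2M$ visits $\Z_M$ before or when it settles.
\end{theorem}

Theorem 1.2 of \cite{CCPR} is this statement with $M^\alpha$, $\alpha>1$, in place of $2M$. A related result at scale $2M$, for sources with Poisson clocks, is in \cite{CCPR25}.

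The proof of the shape theorem in \cite{CCPR} adapts the scheme of \cite{AGb}. For the lower bound, space is cut into shells, tiles and cells. The particles reaching a tile are counted with a concentration lemma and a Poisson kernel estimate, and a filling lemma shows that they cover the cell. The upper bound uses the thin tentacle lemma, an auxiliary aggregate with frozen particles, a second concentration lemma and a box-crossing argument. These four lemmas are quoted from \cite{AGb,JLS12}. None of them is assumed here. Apart from textbook facts on martingales and one-dimensional walks, we quote only the Abelian property and the order of magnitude of the Green function of $\Z^d$. The argument has three steps.

\begin{enumerate}
\item We discard the particles that leave a slab. If $g$ is the Green function of this slab with pole $z$, the products of $1+g$ and of $1-\lambda g$ over the aggregate satisfy exponential moment bounds. The second product gives the lower bound at once, directly at the site $z$. The first then shows that a cube lying beyond $\cR_{n/2}$ is sparsely occupied.
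\item The centre of a sparsely occupied cube is vacant with high probability. Indeed, starting from an occupied site, the number of occupied sites must double along an explicit sequence of concentric cubes.
\item A discarded particle accounts for only one site of the true aggregate. Averaging over translations therefore removes the truncation, and no control of distant sources is needed.
\end{enumerate}

Much of this builds on earlier ideas. Comparing Green function sums over the sources and over the limit shape goes back to \cite{LBG}. The product inequalities are a multiplicative form of the martingales of \cite{JLS12,JLS13}, and our lower bound is the single-site computation of \cite[Appendix A]{AGb}, carried out in the whole slab instead of a small ball. The statement of step 2 is the thin tentacle lemma \cite[Lemma 2]{JLS12} (Lemma A in the preprint), and its role in the upper bound is the same as there. Another proof of that lemma, with shells of random widths and Poissonization, is in \cite{AGc}. We borrow from \cite{AGb,AGc} the idea that sparsely occupied shells trap walks, and from \cite{DLYY} the idea that a shell of width of order $v^{1/d}$ absorbs a fixed fraction of $v$ particles. Step 3 is a mass transport argument in the spirit of \cite[Proposition 2.1]{CCPR}. What we believe to be new is the deterministic choice of radii in step 2, which reduces the tentacle lemma to one binomial estimate, and the way steps 1 and 3 replace the rest of the machinery.

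\medskip

Section \ref{sec:first} introduces the truncated aggregates and proves the product inequalities. Section \ref{sec:doubling} contains the doubling argument. Theorems \ref{thm:shape} and \ref{thm:stab} are proved in Sections \ref{sec:shape} and \ref{sec:stab}. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line.

\section{First properties}\label{sec:first}

\subsection{Truncation and Abelian property}

Number the particles $1,2,\dots$ in the order in which they are sent. Let $s_i$ be the source of particle $i$ and $S_i$ its walk. Thus each point of $\cH$ occurs $n$ times in the sequence $(s_i)$.

For $m\in\{0,1,\dots,\infty\}$, let $D_m:=\{x\in\Z^d:|x_1|<m\}$. The \emph{truncated aggregate} is defined by $B^m_0:=\emptyset$ and
\[
B^m_i:=B^m_{i-1}\cup\big(\{X_i\}\cap D_m\big),\qquad B^m:=\bigcup_{i\geq 0}B^m_i,
\]
where $X_i=X_i^m$ is the first site visited by $S_i$ outside $B^m_{i-1}$. Particle $i$ \emph{settles} at $X_i$ if $X_i\in D_m$, and is \emph{lost} otherwise. Note that $B^m_{i-1}$ is independent of $S_i$, that $B^\infty=\An$, and that $B^\infty_N=A_n[M]$ for $N=n\,\#\cH_M$.

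The same walks are used for every $m$, which gives the usual monotonicity:
\begin{equation}\label{eq:mono}
B^m_i\subset B^{m'}_i\qquad\text{for all } m\leq m' \text{ and } i\geq 0.
\end{equation}
Indeed, suppose that this holds at step $i-1$ and that $X^m_i\in D_m\setminus B^{m'}_{i-1}$. All the earlier sites of $S_i$ lie in $B^m_{i-1}\subset B^{m'}_{i-1}$, so $X_i^{m'}=X_i^m$ and this site is added to both aggregates.

The following result is needed only in Lemma \ref{lem:average}.

\begin{proposition}[Abelian property \cite{DF}]\label{prop:abelian}
The law of the untruncated IDLA aggregate built from a finite list of starting sites is unchanged when the list is permuted.
\end{proposition}

\subsection{Green function and product inequalities}

Let $G(x)$ be the expected number of visits to $x$ by a simple random walk started at $0$. By \cite[Theorem 4.3.1]{LL}, there are $c_0,C_0>0$ such that
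\begin{equation}\label{eq:G}
c_0(1+\|x\|)^{2-d}\leq G(x)\leq C_0(1+\|x\|)^{2-d}\qquad\text{for all } x\in\Z^d.
\end{equation}
Now fix a finite $m$ and a site $z\in D_m$, and put $k:=m-|z_1|\geq 1$. Let $g(x)$ be the expected number of visits to $z$ by a walk started at $x$ before it leaves $D_m$. The function $g$ vanishes outside $D_m$, is superharmonic on $D_m$ and is harmonic on $D_m\setminus\{z\}$. With $\lambda:=1/(2G(0))$, we have $0\leq\lambda g\leq 1/2$.

\begin{lemma}\label{lem:green}
The function $g$ has the following properties.
\begin{enumerate}
\item[(i)] $\sum_{x\in\cH}g(x)=dk$, and $\sum_{|x_1|=j}g(x)=2d\min(k,m-j)$ for $1\leq j<m$. Consequently, $\sum_x g(x)=dk(2m-k)$.
\item[(ii)] $\sum_x g(x)^2\leq Ck$.
\item[(iii)] There is an integer $K_0=K_0(d)\geq 1$ such that $g(x)\geq k^{2-d}$ whenever $K_0(1+\|x-z\|)\leq k$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Product inequalities]\label{prop:product}
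With this notation,
\begin{align}
\EE\Big[\prod_{x\in B^m}\big(1+g(x)\big)\Big]&\leq e^{dkn},\label{eq:plus}\\
\EE\Big[\mathbf{1}_{\{z\notin B^m\}}\prod_{x\in B^m}\big(1-\lambda g(x)\big)\Big]&\leq e^{-\lambda dkn}.\label{eq:minus}
\end{align}
\end{proposition}

\subsection{Proofs of Lemma \ref{lem:green} and Proposition \ref{prop:product}}

\begin{proof}[Proof of Lemma \ref{lem:green}]
(i) By reversibility, $g(x)$ is also the expected time spent at $x$ by a walk started at $z$ and killed outside $D_m$. The sum of $g$ over the layer $\{x_1=j\}$, $|j|<m$, is therefore the expected time spent at $j$ by the first coordinate. This coordinate is a one-dimensional simple walk which moves with probability $1/d$ at each step. By the gambler's ruin formula, the sum equals
\[
\frac{d}{m}\,\big(m+\min(j,z_1)\big)\big(m-\max(j,z_1)\big).
\]
The first two identities follow by taking $j=0$ and by adding the values at $j$ and $-j$. Summing them gives the third.

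(ii) Run the walk in continuous time with jump rate one, which does not change $g$. Let $P_t$ be the transition function of the killed walk. By symmetry and the semigroup property,
\[
\sum_x g(x)^2=\int_0^\infty\!\!\int_0^\infty P_{s+t}(z,z)\,ds\,dt=\int_0^\infty t\,P_t(z,z)\,dt.
\]
The coordinates are now independent, so $P_t(z,z)=q_t\,u_t^{d-1}$. Here $q_t$ is the probability that the first coordinate has stayed in $(-m,m)$ and is at $z_1$ at time $t$, and
\[
u_t=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-t(1-\cos\theta)/d}\,d\theta\leq\min(1,Ct^{-1/2})
\]
is the return probability of a free coordinate. As $d\geq 3$, we have $t\,u_t^{d-1}\leq C$. Finally, $\int_0^\infty q_t\,dt$ is the sum of $g$ over the layer of $z$, which is at most $2dk$ by (i).

(iii) Let $Y$ be the exit site from $D_m$ of a walk started at $x$. Then $\|Y-z\|\geq k$, so the strong Markov property and \eqref{eq:G} give
\[
g(x)=G(z-x)-\EE\big[G(z-Y)\big]\geq\big(c_0K_0^{d-2}-C_0\big)k^{2-d}.
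\]
It suffices to take $K_0$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Let $\mathcal F_i$ be generated by $S_1,\dots,S_i$. Since $B^m_{i-1}$ is a finite subset of $D_m$, optional stopping gives $\EE[g(X_i)\mid\mathcal F_{i-1}]\leq g(s_i)$, with equality on $\{z\notin B^m_{i-1}\}$. Put
\[
\Pi_i^+:=\prod_{x\in B^m_i}\big(1+g(x)\big),\qquad
\Pi_i^-:=\mathbf{1}_{\{z\notin B^m_i\}}\prod_{x\in B^m_i}\big(1-\lambda g(x)\big).
\]
We have $\Pi^+_i=\Pi^+_{i-1}(1+g(X_i))$ and $\Pi^-_i\leq\Pi^-_{i-1}(1-\lambda g(X_i))$. This holds for lost particles too, because $g=0$ outside $D_m$. Hence
\[
\EE[\Pi^+_i]\leq e^{g(s_i)}\,\EE[\Pi^+_{i-1}],\qquad \EE[\Pi^-_i]\leq e^{-\lambda g(s_i)}\,\EE[\Pi^-_{i-1}].
\]
By Lemma \ref{lem:green}(i), $\sum_i g(s_i)=dkn$. Both sequences $(\Pi_i^\pm)$ are monotone and start at $1$, and we conclude by letting $i\to\infty$.
\end{proof}

\section{The doubling method}\label{sec:doubling}

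Fix $m$ and a site $z$, and write $B=B^m$ and $B_i=B^m_i$. For an integer $r\geq 0$, let
\[
Q(r):=\{x\in\Z^d:\|x-z\|\leq r\},\qquad V(r):=\#\big(B\cap Q(r)\big).
\]
The goal of this section is the following form of the thin tentacle estimate.

\begin{proposition}\label{prop:tentacle}
There is an integer $K=K(d)\geq 1$ such that, for every integer $a\geq 1$ with $Q(Ka)\subset D_m\setminus\cH$,
\[
\PP\big(z\in B,\ V(Ka)\leq a^d\big)\leq Ce^{-a^2}.
\]
\end{proposition}

We first show that a walk cannot travel far inside a small set.

\begin{lemma}\label{lem:exit}
There is an integer $L=L(d)\geq 1$ with the following property. Let $\delta\geq 1$ and $U\subset\Z^d$ with $\#U\leq\delta^d$. If $S$ is a walk started at any site $x$, and $\tau\geq 0$ is the first time it is outside $U$, then
\[
\PP\big(\|S(\tau)-x\|\geq L\delta\big)\leq 1/16.
\]
\end{lemma}

\begin{proof}
Separating the points of $U$ within distance $\delta$ of $x$ from the others, \eqref{eq:G} gives
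\[
\EE[\tau]\leq\sum_{y\in U}G(y-x)\leq\sum_{\|y\|\leq\delta}G(y)+C_0\,\delta^{2-d}\,\#U\leq C\delta^2.
\]
For the Euclidean norm, $|S(t)-x|^2-t$ is a martingale. So $\EE\|S(\tau)-x\|^2\leq\EE[\tau]\leq C\delta^2$, and Markov's inequality applies.
\end{proof}

The next lemma says that the volume is very likely to double across a wide enough annulus.

\begin{lemma}\label{lem:double}
Let $r\geq 0$ and $p,v\geq 1$ be integers. Put $\delta:=\lceil(v/p)^{1/d}\rceil$ and $r':=r+4Lp\delta$. If $Q(r')\subset D_m\setminus\cH$, then
\[
\PP\big(V(r)>v,\ V(r')\leq 2v\big)\leq 4^{-pv}.
\]
\end{lemma}

\begin{proof}
For $1\leq\ell\leq 2p$, let $\rho_\ell:=r+(2\ell-1)L\delta$ and
\[
\Sigma_\ell:=\big\{x:\ \rho_\ell-L\delta<\|x-z\|<\rho_\ell+L\delta\big\}.
\]
These $2p$ shells are disjoint subsets of $Q(r')\setminus Q(r)$.

Say that particle $i$ \emph{attempts} $\Sigma_\ell$ if $\#(B_{i-1}\cap\Sigma_\ell)\leq\delta^d$ and $S_i$ reaches distance $\rho_\ell$ from $z$ no later than its exit from $B_{i-1}$. The attempt begins at the first such time. It ends as soon as the walk is outside $B_{i-1}\cap\Sigma_\ell$, possibly at once. If the walk is then in $\Sigma_\ell$, the particle settles there, and we call the attempt a \emph{capture}. Otherwise the walk has moved by at least $L\delta$, and we call the attempt an \emph{escape}.

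Each attempt ends before the next one begins, so the attempts of all particles can be ranked chronologically. By the strong Markov property and Lemma \ref{lem:exit}, each is an escape with conditional probability at most $1/16$ given the past. Therefore
\begin{equation}\label{eq:binom}
\PP\big(\text{at least $pv$ attempts of rank at most $2pv$ are escapes}\big)\leq\binom{2pv}{pv}16^{-pv}\leq 4^{-pv}.
\end{equation}

Suppose now that $V(r)>v$ and $V(r')\leq 2v$. Fewer than $v$ particles settle in the shells, so there are fewer than $v$ captures. Since $v\leq p\delta^d$, at least $p$ of the shells never contain more than $\delta^d$ occupied sites. A particle which settles in $Q(r)$ starts outside $Q(r')$, so it attempts each of these shells and escapes each time. There are thus at least $pv$ escapes. The $pv$-th of them has rank less than $pv+v\leq 2pv$, so the event in \eqref{eq:binom} occurs.
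\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tentacle}]
We double the volume from $a$ up to $a^d$, each time with just enough shells to make the exponent $pv$ at least $a^2$. For $j\geq 0$, set
\[
v_j:=2^ja,\qquad p_j:=\lceil 2^{-j}a\rceil,\qquad \delta_j:=\lceil(v_j/p_j)^{1/d}\rceil,
\]
and define $r_0:=a$ and $r_{j+1}:=r_j+4Lp_j\delta_j$. Let $J$ be the least $j$ with $v_j\geq a^d$. Then $J\leq da$.

We first bound $r_J$. Since $p_j\leq v_j$, and since either $p_j=1$ or $p_j\leq 2^{1-j}a$,
\[
p_j\delta_j\leq 2\big(v_j\,p_j^{d-1}\big)^{1/d}\leq 2v_j^{1/d}+4a\,2^{-j(d-2)/d}.
\]
Sum this over $j<J$. The first terms increase geometrically and are at most $2a$. The second terms decrease geometrically, because $d\geq 3$. Hence $r_J\leq Ka$ for an integer $K$ depending only on $d$.

If $z\in B$, the particle that settled at $z$ came from outside $Q(a)$ through occupied sites. So $B$ has a site at each distance $0,1,\dots,a$ from $z$, and $V(r_0)>v_0$. If also $V(Ka)\leq a^d$, then $V(r_J)\leq v_J$. There is then some $j<J$ with
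\[
V(r_j)>v_j\qquad\text{and}\qquad V(r_{j+1})\leq v_{j+1}=2v_j.
\]
As $p_jv_j\geq a^2$, Lemma \ref{lem:double} bounds the probability of this by $J\,4^{-a^2}\leq Ce^{-a^2}$.
\end{proof}

\section{Shape theorem}\label{sec:shape}

We prove the following estimate, in which a \emph{line} is a set $\Z\times\{y\}$ with $y\in\Z^{d-1}$.

\begin{theorem}\label{thm:line}
For all $n\geq 1$, all $h\geq 0$ and every line $\cL$,
\begin{align}
\PP\big(\cR_{n/2-h}\cap\cL\not\subset\An\big)&\leq Ce^{-ch^2},\label{eq:lower}\\
\PP\big(\An\cap\cL\not\subset\cR_{n/2+h}\big)&\leq Cn\,e^{-ch^2}.\label{eq:upper}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The strip $\Z_{n^\alpha}$ is a union of at most $(3n^\alpha)^{d-1}$ lines. By Theorem \ref{thm:line} with $h=C_*\sqrt{\log n}$, the inclusions \eqref{eq:shape} fail with probability at most $Cn^{\alpha(d-1)+1-cC_*^2}$. This is summable for large $C_*$, and the Borel--Cantelli lemma concludes.
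\end{proof}

In the rest of this section, $m_0:=\lfloor n/2\rfloor$, so that $2m_0\leq n\leq 2m_0+1$.

\subsection{Proof for the lower bound}

Let $z\in D_{m_0}$ and $k=m_0-|z_1|$, and let $g$ be the Green function of $D_{m_0}$ with pole $z$. Since $1-u\geq e^{-u-u^2}$ on $[0,1/2]$, Lemma \ref{lem:green} gives the deterministic bound
\[
\prod_{x\in B^{m_0}}\big(1-\lambda g(x)\big)\geq\exp\Big(-\lambda\sum_xg(x)-\lambda^2\sum_xg(x)^2\Big)\geq\exp\big(-\lambda dk(n-k)-Ck\big).
\]
Inserting it in \eqref{eq:minus}, we get
\begin{equation}\label{eq:hole}
\PP\big(z\notin B^{m_0}\big)\leq e^{-\lambda dk^2+Ck}\leq Ce^{-ck^2}.
\end{equation}
We may assume $h\geq 1$ in \eqref{eq:lower}. The sites of $\cR_{n/2-h}\cap\cL$ then have $k\geq h-1/2$, and there are at most two for each $k$. Since $B^{m_0}\subset\An$ by \eqref{eq:mono}, summing \eqref{eq:hole} over these sites proves \eqref{eq:lower}.

\subsection{Proof for the upper bound}

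We begin with the truncated aggregate. Let $\kappa:=2K_0K$, where $K_0$ and $K$ are given by Lemma \ref{lem:green} and Proposition \ref{prop:tentacle}.

\begin{proposition}\label{prop:trunc}
Let $a\geq 1$ be an integer, $k=\kappa a$ and $m=m_0+2k$. For every site $z$ with $|z_1|=m_0+k$,
\[
\PP(z\in B^m)\leq Ce^{-ck^2}.
\]
\end{proposition}

\begin{proof}
Write $B=B^m$, and let $g$ be the Green function of $D_m$ with pole $z$. The cube $Q:=Q(Ka)$ centred at $z$ lies in $D_m\setminus\cR_{m_0}$. By Proposition \ref{prop:tentacle}, it is enough to bound the probability of
\[
E:=\big\{\#(B\cap Q)>a^d\big\}.
\]
We show that $E$ makes the product in \eqref{eq:plus} too large. Put $\varepsilon:=\kappa^{-d}/2$. By Lemma \ref{lem:green}(iii), $g\geq k^{2-d}$ on $Q$. So, on $E$,
\begin{equation}\label{eq:cube}
\sum_{x\in B\cap Q}\log\big(1+g(x)\big)\geq\tfrac12\,a^dk^{2-d}=\varepsilon k^2.
\end{equation}

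Next, let $b:=\lceil\varepsilon k/(4d)\rceil$ and consider the slab $R:=\cR_{m_0-b}$, which may be empty. It is disjoint from $Q$ and has at least $n-2b$ layers, so $\sum_{x\in R}g(x)\geq dk(n-2b)$ by Lemma \ref{lem:green}(i). Let
\[
W:=\sum_{x\in R\setminus B}g(x)
\]
be the weight of its vacant sites. Using $\log(1+u)\geq u-u^2$ for $u\geq 0$, Lemma \ref{lem:green}(ii) and $2dkb\leq\varepsilon k^2/2+2dk$, we obtain
\begin{equation}\label{eq:bulk}
\sum_{x\in B\cap R}\log\big(1+g(x)\big)\geq\sum_{x\in R}g(x)-W-\sum_xg(x)^2\geq dkn-\tfrac12\varepsilon k^2-W-Ck.
\end{equation}
On $E\cap\{W\leq 1\}$, inequalities \eqref{eq:cube} and \eqref{eq:bulk} show that
\[
\prod_{x\in B}\big(1+g(x)\big)\geq\exp\big(dkn+\tfrac12\varepsilon k^2-Ck\big).
\]
By \eqref{eq:plus} and Markov's inequality, $\PP(E,\ W\leq 1)\leq e^{-\varepsilon k^2/2+Ck}\leq Ce^{-ck^2}$.

Finally, $B\supset B^{m_0}$ by \eqref{eq:mono}. Grouping the sites of $R$ according to $j=m_0-|x_1|$, Lemma \ref{lem:green}(i) and \eqref{eq:hole} give
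\[
\PP(W>1)\leq\EE[W]\leq 2dk\sum_{j\geq b}Ce^{-cj^2}\leq Ce^{-ck^2}.\qedhere
\]
\end{proof}

In the true aggregate, particles do leave $D_m$ somewhere, and they could in principle travel a long way before settling. The next lemma shows that we only need to count them.

\begin{lemma}\label{lem:average}
Let $0\leq j<m<\infty$ be integers, and suppose that $\PP(z\in B^m)\leq\eta$ whenever $|z_1|=j$. Then, for every line $\cL$,
\[
\EE\Big[\#\big(\An\cap\cL\setminus D_m\big)\Big]\leq n\eta.
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be the first site of $S_i$ in $\{|x_1|=j\}$. If particle $i$ is lost, then $Y_i\in B^m_{i-1}$. As $Y_i$ and $B^m_{i-1}$ are independent, each particle is lost with probability at most $\eta$.

Let $N=n\,\#\cH_M$. The set $A_n[M]$ has $N$ sites and contains $B^m_N$, a subset of $D_m$. So $\#(A_n[M]\setminus D_m)$ is at most $N-\#B^m_N$, which is the number of lost particles among the first $N$. Hence
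\begin{equation}\label{eq:count}
\EE\big[\#(A_n[M]\setminus D_m)\big]\leq n\eta\,\#\cH_M.
\end{equation}

Put $F:=\cL\setminus D_m$, and let $M'\leq M$ and $w\in\cH_{M-M'}$. By the Abelian property, we may build $A_n[M]$ by using first the sources of $w+\cH_{M'}$. This gives
\[
\EE\big[\#(A_n[M']\cap F)\big]\leq\EE\big[\#(A_n[M]\cap(w+F))\big].
\]
The sets $w+F$ are disjoint and lie outside $D_m$. Summing over $w$ and using \eqref{eq:count},
\[
\EE\big[\#(A_n[M']\cap F)\big]\leq n\eta\,\frac{\#\cH_M}{\#\cH_{M-M'}}.
\]
Let $M\to\infty$, and then $M'\to\infty$.
\end{proof}

To prove \eqref{eq:upper}, we may assume $h\geq 2\kappa$. Take $k=\kappa\lfloor h/(2\kappa)\rfloor\geq h/4$ and $m=m_0+2k$, so that $D_m\subset\cR_{n/2+h}$. By Proposition \ref{prop:trunc}, Lemma \ref{lem:average} applies with $j=m_0+k$ and $\eta=Ce^{-ck^2}$. Markov's inequality then gives \eqref{eq:upper}. This completes the proofs of Theorems \ref{thm:line} and \ref{thm:shape}.

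\section{Strong stabilization}\label{sec:stab}

We now prove Theorem \ref{thm:stab}, working with the untruncated aggregate. Call a particle of level $l$ \emph{long} if it reaches distance $l/2$ or more from its source before or when it settles.

Let particle $i$ have level $l>n^2$. Put $m:=\lceil\sqrt l\,\rceil$, and let $\sigma$ be the exit time of $S_i$ from $D_m$. If $S_i(\sigma)\notin B^\infty_{i-1}$, the particle has settled by time $\sigma$. The probability that it is long is therefore at most
\[
\PP\big(S_i(\sigma)\in B^\infty_{i-1}\big)+\PP\big(\sigma>l^{3/2}\big)+\PP\Big(\max_{t\leq l^{3/2}}\|S_i(t)-s_i\|\geq l/2\Big).
\]
The first term is at most $Cne^{-cl}$, by independence and \eqref{eq:upper} with $h=\sqrt l/2$. By Lemma \ref{lem:green}(i), the mean exit time from $D_m$ is at most $dm^2$ from any starting point. So in each block of $2dm^2$ steps the walk exits with conditional probability at least $1/2$, and the second term is at most $Ce^{-c\sqrt l}$. The third term is at most $2d\,e^{-\sqrt l/8}$, by the maximal form of the Azuma--Hoeffding inequality.

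There are at most $Cnl^{d-2}$ particles of level $l$. By the Borel--Cantelli lemma, almost surely only finitely many particles are long. For large $M$, a particle of level $l>2M$ thus stays at distance less than $l/2$ from its source. One of its last $d-1$ coordinates then remains larger than $l/2>M$ in absolute value, so it does not visit $\Z_M$. \qed

\end{document}
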